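# Palm couplings of determinantal processes at many points: exact counts and invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Møller and O'Reilly proved that the reduced Palm version of a determinantal point process at one point can be obtained by deleting at most one point. We strengthen this in two ways. For any finite number of conditioning points, the number of deleted points in a prescribed region can be given an explicit determinantal law. For infinitely many conditioning points, each can delete at most one point, invariantly under a freely and properly acting countable symmetry group. Both results are proved for general ordered pairs of kernels. The first is a partial answer to a question of Lyons. The second removes the soficity hypothesis from the Lyons–Thom invariant coupling theorem for groups.

## 1. Introduction

Let $\Lambda$ be a locally compact Polish space with a Radon measure $\nu$. A *kernel* is a locally trace class operator $K$ on $L^2(\nu)$ with $0\le K\le I$. These are the assumptions of [MO]. Write $\mu_K$ for the law of the determinantal point process (DPP) with kernel $K$, and $\rho_k^K=\det[K(x_i,x_j)]_{i,j\le k}$ for its correlation functions. Configurations are viewed as sets or as counting measures, with the vague topology. Inner products are linear in the second variable, and $vv^*$ has integral kernel $v(x)\overline{v(y)}$.

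### Known results

The reduced Palm process $X^u$ of $X\sim\mu_K$ has kernel $K-vv^*$, where $v=K(\cdot,u)/\sqrt{K(u,u)}$ [ST]. Møller and O'Reilly [MO] couple the two processes so that $X^u\subseteq X$ and $X\setminus X^u$ has at most one point, with intensity $|v|^2$. This sharpened a theorem of Goldman [Go] and extended the finite case, which follows from Pemantle and Peres [PP]. Anari [An] recently proved an analogue for skew-determinantal measures on finite sets.

For arbitrary kernels $L\le K$, there is a coupling of $Y\sim\mu_L$ and $X\sim\mu_K$ with $Y\subseteq X$; see [L1, BBL, Go] and [L2, Theorem 3.8]. Iterating the rank-one coupling bounds the size of $\xi=X\setminus Y$ by the rank of $K-L$. Two questions remain.

*The law of $\xi$.* In rank one, the intensity determines this law. In higher rank it does not. For example, take $L=I/3$ and $K=2I/3$ on two sites. The product coupling makes $|\xi|$ binomial. But one can also take $Y=\emptyset$ and $X=\{1,2\}$ with probability $1/3$, and $X=Y$ otherwise. Lyons [L1], [L2, §2.4] asked whether one can always arrange $\xi\sim\mu_{K-L}$. I know of no previous general result giving even the law of $|\xi|$.

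*Symmetry.* If a group preserves both kernels, can the coupling be invariant? For amenable groups one can average. In general, stochastic domination between invariant processes does not give an invariant monotone coupling [Me]. Bowen [Bo] obtained one for the wired and free spanning forests of residually amenable groups. The best result I know is that of Lyons and Thom [LT], who treat discrete DPPs on finitely generated sofic groups and sofic unimodular graphs. The recent factor-of-IID theorem [OA] covers all countable groups, but it is a statement about a single process.

### New results

**Theorem 1 (exact counts).** Let $L\le K$ be kernels, let $D=K-L$, and let $S\subseteq\Lambda$ be Borel with $\operatorname{tr}(1_SD1_S)<\infty$. There is a coupling of $Y\sim\mu_L$ and $X\sim\mu_K$ such that $Y\subseteq X$ and $\xi=X\setminus Y$ has both of the following properties.

**(a)** The count $\xi(S)$ has the same law as under $\mu_D$:
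$$\mathbb E z^{\xi(S)}=\det\big(I-(1-z)1_SD1_S\big).$$
Thus it is distributed as a sum of independent Bernoulli variables whose parameters are the eigenvalues of $1_SD1_S$.

**(b)** If $\operatorname{rank}D\le k<\infty$, then $|\xi|\le k$, and $\xi$ has a $k$-point correlation function bounded a.e. by $2\sqrt{\rho_k^D\rho_k^K}$.

In particular, if $D$ is a projection of rank $k$, then $\xi$ has exactly $k$ points and its law is absolutely continuous with respect to $\mu_D$.

**Theorem 2 (invariant deletion).** Let a countable group $\Gamma$ act freely and properly on $\Lambda$ by $\nu$-preserving homeomorphisms, and freely on a countable set $J$. Let $L\le K$ be $\Gamma$-invariant kernels with
$$K-L=\sum_{j\in J}v_jv_j^*,\qquad v_{\gamma j}=v_j\circ\gamma^{-1}.\tag{1}$$
Then there are point processes $Y$ and $(\xi_j)_{j\in J}$ such that:

- $Y\sim\mu_L$ and $X:=Y+\sum_j\xi_j\sim\mu_K$;
- each $\xi_j$ has at most one point, and has intensity $|v_j|^2$;
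- the joint law is invariant under $(Y,(\xi_j)_j)\mapsto(\gamma Y,(\gamma\xi_{\gamma^{-1}j})_j)$ for all $\gamma\in\Gamma$.

To apply these theorems to Palm measures, fix a measurable positive semidefinite version $K(x,y)=\langle\kappa_x,\kappa_y\rangle$ whose diagonal is the intensity. Let $U\subset\Lambda$ be finite or countable, with $G=[K(u,u')]_{u,u'\in U}$ bounded and invertible on $\ell^2(U)$. Put
$$v_u=\sum_{u'\in U}K(\cdot,u')\,G^{-1/2}(u',u),\qquad K^U=K-\sum_{u\in U}v_uv_u^*.$$
The vectors $\sum_{u'}\kappa_{u'}G^{-1/2}(u',u)$ form an orthonormal basis of the closed span of $\{\kappa_u\}_{u\in U}$, so Bessel's inequality gives $0\le K^U\le K$. For finite $U$, $K^U$ is the kernel of the reduced Palm process $X^U$ [ST]. For infinite $U$, it is the decreasing limit of these kernels over finite subsets. Taking $L=K^U$ gives the following.

**Corollary 3.**

1. Let $|U|=k<\infty$ and let $S$ be any Borel set. There is a coupling $X^U\subseteq X$ with at most $k$ deleted points and
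$$\mathbb E z^{|(X\setminus X^U)\cap S|}=\frac{\det(G-(1-z)G_S)}{\det G},\qquad G_S(u,u')=\int_SK(u,x)K(x,u')\,d\nu(x).$$
2. Suppose $\Gamma$ acts on $\Lambda$ as in Theorem 2 and preserves $U$ and $K(\cdot,\cdot)$. There is an invariant coupling $X=X^U+\sum_{u\in U}\xi_u$ in which each $\xi_u$ has at most one point and intensity $|v_u|^2$.

Each part contains the main theorem of [MO]: take $U=\{u\}$, with $S=\Lambda$ in part 1 and $\Gamma$ trivial in part 2.

As an example, take a real stationary kernel $K_0(x-y)$ on $\mathbb R^d$ and $U=\{0,h\}$. The total number of deleted points can be made a sum of two independent Bernoulli variables with parameters
$$\frac{(K_0*K_0)(0)\pm(K_0*K_0)(h)}{K_0(0)\pm K_0(h)}.$$

**Corollary 4.** For every countable group acting on $\Lambda$ as in Theorem 2, any two invariant kernels $L\le K$ admit an invariant monotone coupling of $\mu_L$ and $\mu_K$. In particular, the wired and free uniform spanning forests of every locally finite Cayley graph admit a monotone coupling invariant under the group.

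*Proof.* Let $(e_j)$ consist of all translates of an orthonormal basis of $L^2$ of a Borel fundamental domain. Then $v_j=(K-L)^{1/2}e_j$ satisfies (1).

For the forests, let $\Lambda$ be the set of oriented edges, on which the group acts freely. Within the antisymmetric functions, let $L$ project onto the star space and $K$ onto the orthogonal complement of the cycle space. Then $L\le K$. By [BLPS], the two DPPs are the wired and free forests with independent uniform orientations. Now forget the orientations. ∎

The coupling in Theorem 1 depends on $S$, so Lyons' full question is not settled here. Nor do I give the simulation procedure asked for in [MO].

**Sources of ideas.** The dilation and exterior algebra follow Lyons [L1, L2]. Turning a contraction between amplitude vectors into a coupling by duality goes back to Aaronson [Aa]; see also [An, §7]. The signed measure in §3 is a quasi-probability of Margenau–Hill type. Approximation by group ring elements is used in [LT]. Section 4 combines it with two standard techniques, path coupling and mass transport.

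## 2. Discretization

Let $\Gamma$ be as in Theorem 2. For Theorem 1, take $\Gamma$ trivial.

The quotient map $\Lambda\to\Lambda/\Gamma$ is a covering. By lifting a sufficiently fine locally finite Borel partition of the quotient, we obtain a locally finite partition of $\Lambda$ into relatively compact *tiles*, which $\Gamma$ permutes freely.

Enumerate representatives of the orbits of tiles, and enumerate a countable family generating the Borel sets. For Theorem 1, let $S$ be the first generator. Cut the first $n$ representative tiles by the first $n$ generators, discard null pieces, and take all translates. This gives a set $E_n$ of disjoint *cells*, on which $\Gamma$ acts freely with finitely many orbits.

Let $P_n$ project onto the closed span of the functions $e_C=\nu(C)^{-1/2}1_C$, $C\in E_n$. We use two facts about a kernel $M$.

**(D1)** We have $P_n\to I$ strongly, and $P_n$ commutes with $\Gamma$ and with the indicator of every tile. Hence $P_nMP_n\to M$ locally in trace norm. Such convergence implies $L^1_{\rm loc}$ convergence of each correlation function. It also implies weak convergence of the DPPs, since their Laplace functionals are Fredholm determinants.

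**(D2)** Sample the discrete DPP on $E_n$ with matrix $[\langle e_C,Me_{C'}\rangle]$. Replace each selected cell $C$ by an independent point with law $\nu|_C/\nu(C)$. Comparing correlation functions shows that the result has law $\mu_{P_nMP_n}$. Using the same point in each cell for all processes transfers discrete couplings to $\Lambda$, and preserves invariance.

## 3. Proof of Theorem 1

### 3.1 A signed coupling

First let $\Lambda=E$ be finite, with counting measure, and put $b=\operatorname{rank}D$. The map
$$x\mapsto\big(L^{1/2}x,\ D^{1/2}x,\ (I-K)^{1/2}x\big)$$
is an isometry from $\mathbb C^E$ into $\operatorname{ran}L\oplus\operatorname{ran}D\oplus\operatorname{ran}(I-K)$. Extend the image of the standard basis to an orthonormal basis $(e_x)_{x\in E'}$, where $E'\supseteq E$. Call the first two summands $H_0$ and $H_1$. The projections onto $H_0$, $H_1$ and $H_0\oplus H_1$ compress on $E$ to $L$, $D$ and $K$.

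Order $E'$ and put $e_A=\bigwedge_{x\in A}e_x$. Write multivectors as $\Theta=\sum_A\Theta(A)e_A$, and let functions of $A$ act on them by coordinatewise multiplication.

Let $\Psi_0$ and $\Psi_1$ be wedge products of orthonormal bases of $H_0$ and $H_1$, and let $\Psi=\Psi_1\wedge\Psi_0$. The three projection DPPs on $E'$ have mass functions $|\Psi_0|^2$, $|\Psi_1|^2$ and $|\Psi|^2$. Their restrictions to $E$ are $\mu_L$, $\mu_D$ and $\mu_K$ [L2, §2].

For disjoint $A,B\subseteq E'$, define
$$\tau(A,B)=\Psi_0(A)\Psi_1(B)\langle\Psi,e_B\wedge e_A\rangle,\qquad w=\operatorname{Re}\tau .$$
For any functions $\alpha,\beta,\chi$ on subsets of $E'$,
$$\sum_{A,B}\tau(A,B)\,\alpha(A)\beta(B)\chi(A\cup B)=\big\langle\bar\chi\Psi,\ (\beta\Psi_1)\wedge(\alpha\Psi_0)\big\rangle.\tag{2}$$
Expanding in an orthonormal basis adapted to $H_0$ and $H_1$ gives
$$\langle\Psi,\Psi_1\wedge\Theta\rangle=\langle\Psi_0,\Theta\rangle,\qquad \langle\Psi,\Theta\wedge\Psi_0\rangle=\langle\Psi_1,\Theta\rangle.$$
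Now set two of $\alpha,\beta,\chi$ equal to $1$ in (2). This shows that the marginals of $A$, $B$ and $A\cup B$ under $w$ are $|\Psi_0|^2$, $|\Psi_1|^2$ and $|\Psi|^2$. In particular $\sum w=1$. However, $w$ can take negative values.

### 3.2 A norm bound

Wedging with a unit multivector need not be a contraction. It is one for the multivectors we need.

**Lemma 5.** If $|\beta|=1$ and $\beta(B)$ depends only on $|B\cap S|$, then $\|(\beta\Psi_1)\wedge\Theta\|\le\|\Theta\|$ for every multivector $\Theta$.

*Proof.* Choose an orthonormal basis $h_1,\dots,h_b$ of $H_1$ that diagonalizes the form $\langle h,1_Sh'\rangle$. The $2b$ vectors $1_Sh_i$ and $1_{E'\setminus S}h_i$ are then pairwise orthogonal. Write
$$1_Sh_i=s_i^1f_i^1,\qquad 1_{E'\setminus S}h_i=s_i^0f_i^0,$$
with all the $f_i^0,f_i^1$ orthonormal. Where a coefficient vanishes, use an auxiliary unit vector in an enlarged space.

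For $a\in\{0,1\}^b$, put $f^a=f_1^{a_1}\wedge\dots\wedge f_b^{a_b}$. Up to a phase, $\Psi_1=\sum_a(\prod_is_i^{a_i})f^a$. Each nonzero term is supported on sets $B$ with $|B\cap S|=\sum_i a_i$. Therefore
$$\beta\Psi_1=\sum_ac_af^a,\qquad \sum_a|c_a|^2=1.$$

Complete the $f_i^0,f_i^1$ to an orthonormal basis and use the associated wedge basis. Wedging with $\beta\Psi_1$ kills every basis element that contains both $f_i^0$ and $f_i^1$ for some $i$. Up to sign, the other basis elements are
$$\bigwedge_{i\in T}f_i^{a_i'}\wedge\zeta,$$
where $T\subseteq\{1,\dots,b\}$, $a'\in\{0,1\}^T$, and $\zeta$ is a wedge of the remaining basis vectors. The image of this element is
$$\sum_{a:\ a|_T=1-a'}\pm c_a\ \bigwedge_{i\in T}(f_i^0\wedge f_i^1)\wedge\bigwedge_{i\notin T}f_i^{a_i}\wedge\zeta .$$
Different pairs $(T,\zeta)$ give orthogonal domains and orthogonal images. For fixed $(T,\zeta)$, the matrix of the map has entries $\pm c_a$, with each $a$ occurring once. Its Hilbert–Schmidt norm is $1$, so its operator norm is at most $1$. ∎

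### 3.3 From the signed coupling to a positive one

Consider any real function of the form
$$F(A,B)=f(A)+g(|B\cap S|)+h(A\cup B).\tag{3}$$
By (2) and Lemma 5, $|\sum\tau e^{itF}|\le1$ for all real $t$. Average over $\pm t$ and take real parts to get
$$\sum w\,(1-\cos tF)\ge0.$$
Since $|x|=\frac2\pi\int_0^\infty(1-\cos tx)\,t^{-2}\,dt$, it follows that $\sum w|F|\ge0$. Consequently
$$\sum wF\ \le\ \sum w(F+|F|)\ \le\ 2\sum w^+F^+\ =\ \max_{0\le\pi\le2w^+}\sum\pi F.\tag{4}$$

Consider the linear map sending a signed measure on pairs $(A,B)$ to its marginals for $A$, $|B\cap S|$ and $A\cup B$. The image of the box $\{0\le\pi\le2w^+\}$ is compact and convex. Linear functionals of these marginals are exactly the sums against functions (3). By (4), none of them separates the image of $w$ from the image of the box. Hence some $\pi$ with $0\le\pi\le2w^+$ has the same three marginals as $w$. In particular, $\pi$ is a probability measure.

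Sample $(A,B)\sim\pi$ and put $Y=A\cap E$, $X=(A\cup B)\cap E$ and $\xi=B\cap E$. This proves (a).

For (b), note that $|B|=b$, so the case $b<k$ is immediate. If $b=k$ and $B\subseteq E$ has $k$ elements, Cauchy–Schwarz gives
$$\mathbb P(B\subseteq\xi)\le2|\Psi_1(B)|\sum_{A:\,A\cap B=\emptyset}|\Psi_0(A)|\,|\Psi(A\cup B)|\le2\sqrt{\det D_B\,\det K_B},$$
where subscripts denote principal submatrices. This proves Theorem 1 on finite sets.

### 3.4 General spaces

Apply the finite result on $E_n$ and then use (D2). We obtain $X_n=Y_n+\xi_n$ satisfying the theorem for the kernels $P_nLP_n\le P_nKP_n$. Their difference $D_n=P_nDP_n$ has rank at most $\operatorname{rank}D$.

By (D1) and $\xi_n\le X_n$, the triples are tight. Along a subsequence they converge in law to a triple with $X=Y+\xi$, $X\sim\mu_K$ and $Y\sim\mu_L$. Since $X$ is simple, this is a disjoint union, and $\xi$ has intensity $\rho_1^D$.

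The projection $P_n$ commutes with $1_S$, so $1_SD_n1_S\to1_SD1_S$ in trace norm. Thus the determinants in (a) converge, and $\rho_1^{D_n}\to\rho_1^D$ in $L^1(S)$ as well as locally. For $\varphi\in C_c(\Lambda)$, both $\limsup_n\mathbb E|\xi_n(S)-\xi_n(\varphi)|$ and $\mathbb E|\xi(S)-\xi(\varphi)|$ are therefore at most
$$\int|1_S-\varphi|\,\rho_1^D\,d\nu .$$
This can be made arbitrarily small. Hence $\xi_n(S)\to\xi(S)$ in law, which proves (a).

The set $\{|\xi|\le k\}$ is vaguely closed. On it, the sum of $\varphi\in C_c(\Lambda^k)$ over ordered $k$-tuples of points, chosen without replacement, is bounded and continuous. By (D1), the upper bounds in (b) converge in $L^1_{\rm loc}$. So (b) also passes to the limit. ∎

## 4. Proof of Theorem 2

We add the terms $v_jv_j^*$ to the kernel at independent random times, adding at most one point each time. The exact update rule has infinite range, so we truncate it. The main task is to show that the truncated process has nearly the right law.

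### 4.1 Reductions

**Lemma 6.** Suppose there are invariant families $(Y^n,(\xi_j^n)_j)$ with $|\xi_j^n|\le1$ such that:

- the laws of $Y^n$ and $X^n=Y^n+\sum_j\xi^n_j$ converge to $\mu_L$ and $\mu_K$;
- the intensity measure of each $\xi_j^n$ converges vaguely to $|v_j|^2\nu$.

Then the conclusion of Theorem 2 holds.

*Proof.* By tightness, $(Y^n,X^n,(\xi^n_j)_j)$ has a subsequential limit in law. The limit is invariant and satisfies $|\xi_j|\le1$. Each $\xi_j$ has intensity $|v_j|^2$, since $\xi_j^n(\varphi)$ is uniformly bounded for $\varphi\in C_c(\Lambda)$.

For finite $J_0\subseteq J$, the inequality $Y+\sum_{j\in J_0}\xi_j\le X$ is a closed condition. Hence $Y+\sum_j\xi_j\le X$. By (1), both sides have the same locally finite intensity measure, so they are equal almost surely. ∎

By Lemma 6, we may set $v_j=0$ outside finitely many orbits of $J$, because the resulting kernels increase to $K$ locally in trace norm. By Lemma 6, (D1) and (D2), we may then replace $L,v_j$ by $P_nLP_n,P_nv_j$. So assume that $\Lambda=E$ is discrete, with counting measure, and that both $E$ and $J$ consist of finitely many free orbits.

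Define $V:\ell^2(J)\to\ell^2(E)$ by $V\delta_j=v_j$. The row operator $[L^{1/2}\ \ V]$ is a contraction, since its product with its adjoint is $K$. It is equivariant, so it is a finite matrix over the group von Neumann algebra. By Kaplansky's density theorem, it is a strong-$*$ limit of contractions $[A_n\ \ V_n]$ with entries in the group ring. For $\varepsilon_n\downarrow0$, put
$$L_n=\varepsilon_nI+(1-2\varepsilon_n)A_nA_n^*,\qquad v_{j,n}=\sqrt{1-2\varepsilon_n}\,V_n\delta_j.$$
Then $v_{j,n}\to v_j$. The kernels $L_n$ and $L_n+\sum_jv_{j,n}v_{j,n}^*$ lie between $\varepsilon_nI$ and $(1-\varepsilon_n)I$, and converge entrywise to $L$ and $K$. By Lemma 6 again, we may assume that:

- $\varepsilon I\le L\le K\le(1-\varepsilon)I$ for some $\varepsilon\in(0,1/2)$;
- each row of $L$ has finite support;
- each $W_j:=\operatorname{supp}v_j$ is finite.

Discard the indices with $v_j=0$. Let $d<\infty$ be the number of orbits of pairs $(j,y)$ with $y\in W_j$. Since the action on $E$ is free, each site lies in $W_j$ for at most $d$ indices $j$.

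### 4.2 The update rule

For $\eta\subseteq J$, let $M_\eta=L+\sum_{j\in\eta}v_jv_j^*$ and $N_\eta=2M_\eta-I$. Then $\|N_\eta\|\le\theta:=1-2\varepsilon$. For $\omega\subseteq E$, let $\sigma_\omega$ be the diagonal operator equal to $1$ on $\omega$ and $-1$ elsewhere. Since $M_\eta-1_{\omega^c}=\frac12(\sigma_\omega+N_\eta)$, we have
$$Z(\eta,\omega):=(M_\eta-1_{\omega^c})^{-1}=2\sum_{n\ge0}(-\sigma_\omega N_\eta)^n\sigma_\omega.\tag{5}$$
The same expansion applies to every principal submatrix.

**Conditional laws.** Write $M=M_\eta$ and let $W\subseteq E$ be finite. Under $\mu_M$, the conditional law of $\omega\cap W$ given $\omega\setminus W$ is $\mu_Q$, where
$$Q=M_W-M_{W,W^c}\big((M-1_{\omega^c})_{W^c}\big)^{-1}M_{W^c,W}.\tag{6}$$
Moreover,
$$\varepsilon I\le Q\le(1-\varepsilon)I,\qquad Z_W=(Q-1_{W\setminus\omega})^{-1}.\tag{7}$$

To verify this, recall that the probability of the pattern $\omega\cap B$ on a finite set $B$ is $|\det(M-1_{\omega^c})_B|$. For $B\supseteq W$, Schur's determinant formula gives (6) with $B\setminus W$ in place of $W^c$.

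Eliminating one site takes a Schur complement of $M$ if the site is occupied, and of $I-M$ if it is empty. This preserves the bounds in (7): a Schur complement of a positive matrix is at most the corresponding compression, and its inverse is a compression of the inverse.

Now let $B\uparrow E$. The inverses converge strongly by the expansion (5), and the conditional probabilities converge by the martingale theorem. The last identity in (7) is block inversion.

**A Lipschitz choice of coupling.** Fix $j$ and let $W=W_j$. Let $\mathcal C_j$ be the compact convex set of Hermitian matrices $Q$ on $W$ with $Q\ge\varepsilon I$ and $Q+v_jv_j^*\le(1-\varepsilon)I$. For $Q\in\mathcal C_j$, Theorem 1 gives a monotone coupling of $\mu_Q$ and $\mu_{Q+v_jv_j^*}$ that adds at most one point. Let $\pi_Q$ be the one of least Euclidean norm.

The map $Q\mapsto\pi_Q$ is Lipschitz. Indeed, the constraints have the form $\pi\ge0$ and $\mathsf A\pi=\mathsf b$, where $\mathsf A$ is fixed and $\mathsf b$ is polynomial in the entries of $Q$. The least-norm solution is characterized by
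$$\mathsf A\pi=\mathsf b,\qquad \pi=(\mathsf A^{\mathsf T}\lambda)^+\ \text{ for some }\lambda.$$
Splitting by the signs of $\mathsf A^{\mathsf T}\lambda$ shows that the graph of $\mathsf b\mapsto\pi$ is a finite union of polyhedral cones. So this map is linear on each of finitely many closed cones covering its convex domain, and is therefore Lipschitz.

For $\alpha\subseteq W$, the singular values of $Q-1_{W\setminus\alpha}$ lie in $[\varepsilon,1]$. Thus $\mu_Q(\alpha)\ge\varepsilon^{|W|}$, and $Q$ is a Lipschitz function of $H=(Q-1_{W\setminus\alpha})^{-1}$. It follows that the subprobability vector
$$p_j(\alpha,H)=\Big(\frac{\pi_Q(\alpha,\alpha\cup\{y\})}{\mu_Q(\alpha)}\Big)_{y\in W\setminus\alpha}$$
is Lipschitz in $H$.

Extend $p_j(\alpha,\cdot)$ to all matrices $H$ on $W$: extend each coordinate as a Lipschitz function, then project onto the convex set of subprobability vectors. Do this for one $j$ in each orbit and translate by $\Gamma$. The resulting maps share a Lipschitz constant $\ell$, from trace norm to $\ell^1$ norm. Both norms are written $\|\cdot\|_1$ below.

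Define
$$q_j(\eta,\omega)=p_j\big(\omega\cap W_j,\ Z(\eta,\omega)_{W_j}\big),$$
extended by zero outside $W_j\setminus\omega$. The *update at $j$* adds $y$ to $\omega$ with probability $q_j(\eta,\omega)(y)$, and otherwise adds nothing.

Suppose $j\notin\eta$. Adding $v_jv_j^*$ to $M_\eta$ leaves the law outside $W_j$ unchanged, and by (6) it adds exactly $v_jv_j^*$ to $Q$. Writing $\eta+j=\eta\cup\{j\}$, we conclude that
$$\text{the update at }j\text{ carries }\mu_{M_\eta}\text{ to }\mu_{M_{\eta+j}}.\tag{8}$$
Comparing the probabilities that $y$ is occupied before and after the update gives
$$\int q_j(\eta,\omega)(y)\,d\mu_{M_\eta}(\omega)=|v_j(y)|^2.\tag{9}$$

### 4.3 Truncation

Let $Z^R$ be the part of the sum (5) with $n\le R$, and define $q_j^R$ using $Z^R$ in place of $Z$. These rules are equivariant, and each depends on finitely many coordinates of $(\eta,\omega)$. Since (5) converges uniformly in operator norm,
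$$\delta_R:=\sup_{j,\eta,\omega}\|q_j^R(\eta,\omega)-q_j(\eta,\omega)\|_1\longrightarrow0.$$

The key estimate is that, with $c=\ell d\varepsilon^{-2}$ **independent of $R$**,
$$\sum_j\|q_j^R(\eta,\omega)-q_j^R(\eta,\omega')\|_1\le c\,|\omega\triangle\omega'|.\tag{10}$$
It suffices to prove this when $\omega$ and $\omega'$ differ at one site. Then $\|\sigma_\omega-\sigma_{\omega'}\|_1=2$. Telescoping the products in (5) shows that $\Delta=Z^R(\eta,\omega)-Z^R(\eta,\omega')$ satisfies
$$\|\Delta\|_1\le4\sum_{n\ge0}(n+1)\theta^n=\varepsilon^{-2}.$$
For vectors $a,b$, Cauchy–Schwarz gives $\sum_j\|1_{W_j}a\|\,\|1_{W_j}b\|\le d\|a\|\|b\|$. Applying this to a singular value decomposition yields $\sum_j\|\Delta_{W_j}\|_1\le d\|\Delta\|_1$. This proves (10).

### 4.4 The birth process

For a function $f$ on $2^J\times2^E$, put $\nabla_yf(\eta,\omega)=f(\eta,\omega\cup\{y\})-f(\eta,\omega)$ and
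$$\mathcal Af(\eta,\omega)=\sum_{j\notin\eta}\Big[f(\eta+j,\omega)-f(\eta,\omega)+\sum_{y\in W_j}q_j(\eta,\omega)(y)\,\nabla_yf(\eta+j,\omega)\Big].$$
In words, each unused index rings at rate one, performs its update, and joins $\eta$. Define $\mathcal A^R$ in the same way, using $q^R$.

Let $\mathcal D$ be the space of continuous functions whose maximal single-coordinate oscillations have finite sum $|||f|||$. Then $\|\mathcal Af\|_\infty\le d\,|||f|||$, and $\mathcal Af$ is continuous.

The operator $\mathcal A^R$ describes a finite-range particle system with bounded rates. By [Li, Theorem I.3.9], its closure from $\mathcal D$ generates a Feller semigroup $\mathcal T_t^R$ that preserves $\mathcal D$. By uniqueness, this semigroup commutes with $\Gamma$.

Let $m_t$ be the following invariant law: $\eta$ contains each index independently with probability $1-e^{-t}$, and $\omega\sim\mu_{M_\eta}$ given $\eta$. For a cylinder function $f$, the function $\bar f(\eta)=\int f(\eta,\cdot)\,d\mu_{M_\eta}$ depends on finitely many coordinates. So (8) gives
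$$\frac d{dt}m_t(f)=\int\sum_{j\notin\eta}\big[\bar f(\eta+j)-\bar f(\eta)\big]\,dm_t=m_t(\mathcal Af).\tag{11}$$
Freezing the coordinates outside large finite sets approximates any $f\in\mathcal D$ uniformly and, by dominated convergence, in $|||\cdot|||$. Passing to the limit in the integrated equation extends (11) to $\mathcal D$.

**Lemma 7.** For each $t$, $m_0\mathcal T_t^R\to m_t$ weakly as $R\to\infty$.

*Proof.* Let $f$ be a cylinder function that depends on $\omega$ only through the finite set $B$. Write $(f\circ\gamma)(\eta,\omega)=f(\gamma\eta,\gamma\omega)$.

Run two copies of the truncated process, from $(\eta,\omega)$ and from $(\eta,\omega\cup\{y\})$. Use the same clocks, and couple the two choices at each update maximally. The $\eta$-components always agree. At an update of $j$, the choices differ with probability at most the $\ell^1$ distance between the two vectors $q_j^R$. Equal choices create no disagreement, and unequal choices create at most two.

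By (10), the number of disagreeing sites is dominated by a process that starts at $1$ and jumps from $n$ to $n+2$ at rate $cn$. Its mean at time $t$ is therefore at most $e^{2ct}$. Since the action is free, a given site influences $f\circ\gamma$ for at most $|B|$ elements $\gamma$. Hence, for all $\eta,\omega,y$,
$$\sum_{\gamma\in\Gamma}\big|\nabla_y\mathcal T_t^R(f\circ\gamma)(\eta,\omega)\big|\le2|B|\,\|f\|_\infty e^{2ct}.\tag{12}$$

For $0\le s\le t$, put $g_s=\mathcal T_{t-s}^Rf\in\mathcal D$. This function is differentiable in $s$ in the supremum norm, and $m_s$ is weakly continuous. So (11) gives
$$\Big|\frac d{ds}m_s(g_s)\Big|=\big|m_s\big((\mathcal A-\mathcal A^R)g_s\big)\big|\le\delta_R\sum_j\sum_{y\in W_j}\int|\nabla_yg_s(\eta+j,\omega)|\,dm_s .$$

Write each pair $(j,y)$ uniquely as $\gamma(j_0,y_0)$, where $(j_0,y_0)$ is one of the $d$ orbit representatives. By invariance of $m_s$ and equivariance of the semigroup, the double sum equals
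$$\sum_{(j_0,y_0)}\int\sum_{\gamma\in\Gamma}\big|\nabla_{y_0}\mathcal T_{t-s}^R(f\circ\gamma)(\eta+j_0,\omega)\big|\,dm_s .$$
This is the mass-transport step. By (12), the expression is at most $2d|B|\|f\|_\infty e^{2ct}$. Therefore
$$\big|m_t(f)-m_0(\mathcal T_t^Rf)\big|\le2td\,|B|\,\|f\|_\infty e^{2ct}\,\delta_R\longrightarrow0.\qquad∎$$

### 4.5 Conclusion

Start the truncated process from $\eta=\emptyset$ and $\omega=Y\sim\mu_L$. Let $\xi_j^{R,t}$ consist of the point, if any, added by $j$ up to time $t$. The initial law is invariant and the rules are equivariant and of finite range, so $(Y,(\xi_j^{R,t})_j)$ is invariant. The configuration at time $t$ is $Y+\sum_j\xi_j^{R,t}$.

By Lemma 7, as $R\to\infty$ the law of this configuration tends to the $\omega$-marginal of $m_t$. That marginal tends to $\mu_K$ as $t\to\infty$, because only finitely many $v_j$ meet any finite set.

Finally, Lemma 7, the bound $\delta_R\to0$ and (9) give
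$$\mathbb P\big(\xi_j^{R,t}=\{y\}\big)=\int_0^t(m_0\mathcal T_s^R)\big(1_{j\notin\eta}\,q_j^R(y)\big)\,ds\ \xrightarrow[R\to\infty]{}\ (1-e^{-t})\,|v_j(y)|^2 .$$

There are only countably many cylinder events and pairs $(j,y)$. Taking $t=n$ and $R=R_n$ sufficiently large therefore gives a sequence satisfying the hypotheses of Lemma 6. This proves Theorem 2. ∎
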